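\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\begin{document}

\title[Betti numbers of Hamiltonian GKM manifolds]{On the Betti numbers realized by Hamiltonian GKM manifolds}
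\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D20, 14L30, 14E05}
\keywords{GKM manifolds, Betti numbers, $g$-theorem, flips}

\begin{abstract}
Tolman asked whether the even Betti numbers of a Hamiltonian circle manifold with isolated fixed points are unimodal. We prove results in the converse direction. Every sequence $1=\beta_0,\beta_2,\dots,\beta_{2m}$ whose consecutive differences exceed a constant $C(m)$ is the initial Betti sequence of a projective GKM manifold. This determines the initial Betti sequences of such manifolds up to bounded error. In a fixed large dimension, we show that for circle actions with isolated fixed points no function of the lower Betti numbers bounds $\beta_{2j}$, for any given $j\geq2$. In real dimension twelve, a pair $(\beta_2,\beta_4)$ with $\beta_2\geq4$ occurs if and only if $\beta_2\leq\beta_4$.
\end{abstract}

\maketitle
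\tableofcontents

\section{\bf Introduction}\label{sec:intro}

Let a torus act in a Hamiltonian fashion, with finitely many fixed points, on a compact connected symplectic manifold $M$ of dimension $2n$. If the weights at each fixed point are pairwise linearly independent, $M$ is a {\it Hamiltonian GKM manifold}. Goresky, Kottwitz and MacPherson \cite{GKM} computed its equivariant cohomology from an $n$-valent graph. Guillemin and Zara \cite{GZ} developed the analogy between these graphs and the edge graphs of simple polytopes, under which the Betti numbers $\beta_{2i}(M)$ correspond to the $h$-vector. The $h$-vectors of simple polytopes are completely known, and this paper is about the same problem for $M$.

All our examples are of the following kind.

\begin{setup}
A {\it $T$-manifold} is a smooth connected complex projective variety with an algebraic action of a complex torus $T$, not necessarily effective. It is a {\it projective GKM manifold} if it has finitely many fixed points and the tangent weights at each of them are pairwise linearly independent. The compact torus in $T$ acts in a Hamiltonian fashion for any invariant Fubini--Study form, and a generic circle in it has the same fixed points as $T$. From now on, dimension means complex dimension unless we say otherwise.
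\end{setup}

\begin{definition}
We write $P(M)=\sum_i\beta_{2i}(M)q^i$ and
\[g_i(M)=\beta_{2i}(M)-\beta_{2i-2}(M).\]
Thus $g_i(M)$ is the coefficient of $q^i$ in $(1-q)P(M)$.
\end{definition}

By the $g$-theorem \cite{BL,St}, the $h$-vectors of simple polytopes are the symmetric sequences starting with $1$ that satisfy two families of inequalities. The lower bounds say that $g_i\geq0$ for $i\leq n/2$. Macaulay's upper bounds limit $g_{i+1}$ in terms of $g_i$, and begin with $g_2\leq\binom{g_1+1}{2}$. In particular, a toric manifold of given dimension and given $\beta_2$ has a bounded number of fixed points. The lower bounds are the subject of a well-known question.

\begin{question}[Tolman, Problem 4.3 in \cite{Banff}]\label{q:tolman}
Does every compact Hamiltonian circle manifold of real dimension $2n$ with isolated fixed points satisfy $g_i\geq0$ for $i\leq n/2$?
\end{question}

For projective manifolds the answer is yes, by the hard Lefschetz theorem. Karshon \cite[Problem 4.2]{Banff} asked whether that theorem holds in the symplectic case as well. Luo \cite{Luo} answered Question~\ref{q:tolman} positively in real dimensions $8$ and $10$ for GKM manifolds whose moment map is in general position. These extra hypotheses were removed by Cho and Kim \cite{CK} in real dimension $8$ and by Cho \cite{Cho26} in real dimension $10$. Cho \cite{Cho19} also proved $\beta_2\leq\beta_4$ in real dimension $12$.

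The upper bounds cannot carry over as they stand.

\begin{example}
The Grassmannian of planes in $\C^4$ is a projective GKM manifold with even Betti numbers $1,1,2,1,1$. So $g_1=0$ and $g_2=1$.
\end{example}

\begin{question}\label{q:main}
Is there a substitute for Macaulay's bounds, or any other restriction beyond unimodality, on the Betti numbers of these manifolds?
\end{question}

We show that in low degrees there is essentially none. Section~\ref{sec:flips} collects the facts we need about flips. Section~\ref{sec:gkm} treats GKM manifolds, and its main result is Theorem~\ref{thm:gkm}. It says that every vector $(g_1,\dots,g_m)$ whose entries are at least $C(m)$ is realized by a projective GKM manifold. Together with hard Lefschetz, this determines the initial Betti numbers of projective GKM manifolds up to an additive constant. There the dimension depends on the vector. However, for each $\epsilon>0$, one dimension suffices for all vectors with $\min g_i\geq C(m,\epsilon)(\max g_i)^{\epsilon}$.

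In Section~\ref{sec:unbounded} we fix the dimension and ask only for isolated fixed points. Theorem~\ref{thm:unbounded} gives, for each $j\geq2$, a sequence of manifolds with $\beta_2=4$ in which $\beta_{2j}$ tends to infinity while the lower Betti numbers stay the same. So the dimension and $\beta_2$ do not bound the number of fixed points. Corollary~\ref{cor:pairs} shows that every pair $4\leq\beta_2\leq\beta_4$ occurs in every real dimension $2n\geq12$. In other words, the inequality of Luo, Cho and Kim cannot be supplemented by any other relation between these two numbers.

We do not settle the questions of Tolman and Karshon themselves. Our results concern the converse of Tolman's question.

The closest earlier realization theorem that we know is Schreieder's \cite{Sch}. He prescribes the Betti and Hodge numbers of projective manifolds below the middle degree, under lower bounds on the even primitive ones, but imposes no torus action. The link between $\C^*$-actions and flips goes back to Reid, Thaddeus \cite{Th} and W{\l}odarczyk \cite{Wl}. Flips inside an extremal fixed component, as used in Section~\ref{sec:unbounded}, were studied by Occhetta, Romano, Sol\'a Conde and Wi\'sniewski \cite{ORSW}. The two involutions in that section are classical. For $j=2$ they compose to the map of Quispel, Roberts and Thompson \cite{QRT}. In general they come from the geometry of linear spaces on an intersection of two quadrics \cite{Reid,Don}.

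\section{\bf Flips and blow-ups of $T$-manifolds}\label{sec:flips}

In this section we record how Betti numbers and weights change under the two operations that we use.

\begin{notation}
We put $[a]=1+q+\dots+q^{a-1}$. For a vector bundle $\EE$ of rank $a$ on $Z$, we denote by $\PP(\EE)$ the bundle of lines in $\EE$, so that $P(\PP(\EE))=[a]P(Z)$. Line bundles are often written additively. A line bundle is {\it semiample} if some positive multiple of it is globally generated.
\end{notation}

Blowing up a submanifold $C$ of codimension $c$ adds $q\,[c-1]P(C)$ to the polynomial $P$. Suppose that $C$ is invariant and that the normal weights $\sigma$ at a fixed point $x\in C$ are distinct. Then there is one fixed point over $x$ for each normal weight $\sigma_0$, and its weights are
\begin{equation}\label{eq:blowup}
\text{the weights of }T_xC,\qquad \sigma_0,\qquad \sigma-\sigma_0\quad(\sigma\neq\sigma_0).
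\end{equation}

\begin{lemma}[Flipping Lemma]\label{lem:flip}
Let $X$ and $Z$ be $T$-manifolds, and let $\EE,\FF$ be equivariant bundles on $Z$ of ranks $a,b\geq2$. Let $\Sigma=\PP(\EE)\subset X$ be an invariant submanifold with normal bundle $\OO(-1)\otimes\FF$. Suppose that $X$ has a semiample line bundle $\LL$ whose curves of degree zero are exactly the curves in the fibers of $\Sigma\to Z$.

Then there is a $T$-manifold $X^+$ containing $\Sigma^+=\PP(\FF)$, with normal bundle $\OO(-1)\otimes\EE$, such that the blow-up of $X^+$ along $\Sigma^+$ is the blow-up of $X$ along $\Sigma$. Moreover,
\[P(X^+)=P(X)+([b]-[a])P(Z).\]
The same holds for a disjoint union of such submanifolds, with one term for each.
\end{lemma}

\begin{proof}
Let $\pi:\tilde X\to X$ be the blow-up. Its exceptional divisor is $E=\PP(\EE)\times_Z\PP(\FF)$, with normal bundle $\OO(-1,-1)$. By the criterion of Fujiki and Nakano \cite{FN}, $E$ can be blown down onto $\PP(\FF)$. This gives a compact complex manifold $X^+$.

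Let $X\to\bar X$ be the morphism with connected fibers defined by a large multiple of $\LL$. It induces a holomorphic map $X^+\to\bar X$ whose positive-dimensional fibers are the fibers of $\Sigma^+\to Z$. Let $H$ be ample on $X$, of degree $d>0$ on lines in the fibers of $\Sigma$. Then $\pi^*H+dE$ descends to a line bundle $H^+$ of degree $-d$ on lines in the fibers of $\Sigma^+$. So $-H^+$ is ample on every fiber of $X^+\to\bar X$. It is therefore relatively ample, and $X^+$ is projective.

The action of $T$ lifts to $\tilde X$ and descends to $X^+$. The formula for $P(X^+)$ follows by applying the blow-up formula twice. For a disjoint union the argument is the same, with $d$ depending on the component.
\end{proof}

An extension of two bundles of the form $\OO(-1)\otimes\FF_i$ is again of the form $\OO(-1)\otimes\FF$, where $\FF$ is an extension of the $\FF_i$. To see this, twist by $\OO(1)$ and push forward to $Z$.

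Let $z\in Z$ be a fixed point, and write $\chi$ and $\nu$ for the weights of $\EE_z$ and $\FF_z$. A weight $\nu_0$ of multiplicity one gives a fixed point of $\Sigma^+$, whose weights are
\begin{equation}\label{eq:flip}
\text{the weights of }T_zZ,\qquad \nu-\nu_0\quad(\nu\neq\nu_0),\qquad \nu_0+\chi.
\end{equation}

\begin{definition}
A finite family of points in a vector space is {\it in general position} if they are distinct and no three of them are collinear. A fixed point is {\it good} if its weights together with $0$ are in general position.
\end{definition}

The vectors from one point of a set in general position to the others are pairwise independent. A linear projection is either constant or injective on any line, so a product of sets in general position is in general position. Hence a product of good fixed points is good, for the product torus. Every fixed point of a toric manifold is good.

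\section{\bf Realizing Betti numbers by Hamiltonian GKM manifolds}\label{sec:gkm}

The main theorem of this section is the following.

\begin{theorem}\label{thm:gkm}
Let $m\geq2$, and let $g_1,\dots,g_m$ denote positive integers.
\begin{enumerate}
\item[(a)] There is a constant $C=C(m)$ with the following property. If all $g_i\geq C$, then there is a projective GKM manifold $X$ with $g_i(X)=g_i$ for $1\leq i\leq m$.
\item[(b)] For every $\epsilon>0$ there are constants $C$ and $n_0$, depending only on $m$ and $\epsilon$, with the following property. If $\min g_i\geq C(\max g_i)^\epsilon$, then such an $X$ exists in every dimension $n\geq n_0$.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $i\geq2$ and $K\geq1$ be integers. In every sufficiently large dimension there are projective GKM manifolds with $\beta_{2i}>\beta_{2i-2}^{\,K}$ and with $\beta_{2i-2}$ arbitrarily large.
\end{corollary}

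\begin{proof}
Apply part (b) with $m=i$ and $\epsilon=1/(K+2)$ to the vector $(x,\dots,x,x^{K+1})$, for large $x$.
\end{proof}

Flipping a copy of $\PP^{i-1}$ in a manifold of large dimension raises $g_i$ by one and leaves the other low-degree entries unchanged. The difficulty is to create many such copies without raising the remaining Betti numbers. We do this with a vector field, which singles out all the fixed points of a manifold at once.

\begin{notation}\label{not:block}
Let $A$ be a projective toric manifold of dimension $d\geq1$, with $\chi(A)$ fixed points. Let $\xi$ be the vector field of a generic element of the Lie algebra of its torus. This field is invariant, its zeros are the fixed points, and they are nondegenerate.

Let $i\geq2$, and let a second torus act on $U=\C^i$ with independent weights $\chi_1,\dots,\chi_i$. On $A\times\PP(U)$, the inclusion $\OO(-1)\subset U$ gives a surjection
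\[\mathrm{ev}:TA\otimes U^*\otimes\OO(-1)\to TA.\]
Define an equivariant bundle of rank $d(i-1)+1$ by
\[\mathcal K=\{(v,\tau)\in (TA\otimes U^*\otimes\OO(-1))\oplus\OO\ \big|\ \mathrm{ev}(v)=\tau\xi\}.\]
We call $Y=Y(A,i)=\PP(\mathcal K)$ a {\it block}. Let $D\subset Y$ be the preimage of the hyperplane $u_1=0$ in $\PP(U)$, and let $h=\OO(D)$. Then
\begin{equation}\label{eq:block}
P(Y)=[i]\,[d(i-1)+1]P(A),\qquad P(D)=[i-1]\,[d(i-1)+1]P(A).
\end{equation}
The locus $v=0$ in $Y$ consists of one copy $\Sigma_p$ of $\PP(U)$ over each zero $p$ of $\xi$. We call these the {\it special cycles}.
\end{notation}

\begin{lemma}\label{lem:block}
A block has the following properties.
\begin{enumerate}
\item There is a morphism $\rho:Y\to\bar Y$ onto a projective variety that contracts each special cycle to a point and is an isomorphism over the complement of these points.
\item The normal bundle of $\Sigma_p$ is $\OO(-1)\otimes T_pA\otimes U^*$.
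\item $Y$ is a projective GKM manifold. It has fixed points outside the special cycles, and all of these are good.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The inclusion $\OO(-1)\subset U$ gives a morphism from $Y$ to the bundle $\PP((TA\otimes U^*\otimes U)\oplus\OO)$ over $A$. Let $\bar Y$ be its image. A nonzero $v$ lies in $TA\otimes U^*\otimes\ell$ for a unique line $\ell\subset U$, and $\ell$ depends regularly on $v$. This gives the inverse of $\rho$ away from the points where $v=0$.

(2) Near $\Sigma_p$ we may set $\tau=1$. The normal bundle then consists of the pairs $(\dot a,v)$ with $\dot a\in T_pA$ and $\mathrm{ev}(v)=d\xi_p(\dot a)$. Since $d\xi_p$ is invertible, projection to $v$ is an isomorphism.

(3) Consider the fixed point of $A\times\PP(U)$ given by $p$ and the $a$-th coordinate line. Its weights are the weights $w_c$ of $T_pA$ and the weights $y_b=\chi_b-\chi_a$ for $b\neq a$. Together they are linearly independent. The fiber of $\mathcal K$ there has the distinct weights $0$ and $w_c-y_b$.

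The weight $0$ gives a fixed point on $\Sigma_p$. Its weights $w_c$, $y_b$, $w_c-y_b$ are pairwise independent.

Any other weight of $\mathcal K$ has the form $w-y$, and gives a fixed point outside the special cycles. Let $w'$ run over the $w_c\neq w$, and let $y'$ run over the $y_b\neq y$. The weights at this point are
\[w,\quad w',\quad y,\quad y',\quad y-w,\quad w'-w,\quad y-y',\quad w'-w+y-y'.\]
Suppose that three distinct points among these and $0$ are collinear. In the basis $\{w_c,y_b\}$, each coordinate is either constant on the three points or takes three different values.

The $y$-coordinate and the $w'$-coordinates take only the values $0$ and $1$, so they are constant. A $y'$-coordinate equals $1$ only where the $y$-coordinate is $0$, and equals $-1$ only where the $y$-coordinate is $1$. So it is constant too. Hence only the $w$-coordinate varies, and it takes the values $1,0,-1$. The value $1$ occurs only at $w$, so the three points are $w,0,-w$. But $-w$ is not in the list. So the fixed point is good.
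\end{proof}

Next we place many blocks in one manifold, in such a way that their special cycles can be flipped independently.

\begin{proposition}\label{prop:assemble}
Let $Y_s=Y(A_s,i_s)$ be finitely many blocks, with divisors $D_s$. Let $B$ be a projective toric manifold of positive dimension, and put $n=\dim B+\sum_s\dim Y_s$. Let $0\leq e_s\leq t_s$ and $r\geq0$ be integers with $r+\sum_s t_s\leq\chi(B)$. Then there is a projective GKM manifold $X$ of dimension $n$ with
\begin{align*}
P(X)={}&P(B)\prod_sP(Y_s)+\sum_s t_s\,q\,[n-\dim Y_s]P(D_s)\\
&+r\,q\,[n-1]+\sum_s e_s\,\chi(A_s)\big([n-i_s+1]-[i_s]\big).
\end{align*}
\end{proposition}

\begin{proof}
Let $X_0=B\times\prod_sY_s$, with the action of the product of all the tori. Choose a fixed point $x_s\in Y_s$ outside the special cycles. Choose distinct fixed points $o_{s,l}$ ($1\leq l\leq t_s$) and $o'_1,\dots,o'_r$ of $B$.

Let $Y_{s,l}\subset X_0$ be the copy of $Y_s$ on which the $B$-coordinate is $o_{s,l}$ and the other coordinates are the $x_{s'}$. Let $D_{s,l}\subset Y_{s,l}$ be the copy of $D_s$. The submanifolds $Y_{s,l}$ are disjoint. The normal bundle of $Y_{s,l}$ is trivial, with fiber the tangent space $R$ of the other factors at a good fixed point.

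Let $X_1$ be the blow-up of $X_0$ along the $D_{s,l}$ with $l\leq e_s$. Let $E_s$ be the sum of the exceptional divisors belonging to $s$. For $l\leq e_s$, the proper transform $\tilde Y_{s,l}$ is isomorphic to $Y_s$ and has normal bundle $R\otimes\OO(-D_s)$.

Consider a special cycle $\Sigma_p=\PP(U)$ in $\tilde Y_{s,l}$. On it, $\OO(-D_s)$ is $\OO(-1)$ twisted by the character $-\chi_1$. By Lemma~\ref{lem:block}(2), the normal bundle of $\Sigma_p$ in $X_1$ is therefore $\OO(-1)\otimes\FF$, where $\FF$ has rank $n-i_s+1$ and weights
\begin{equation}\label{eq:F}
w_c-\chi_b,\qquad z-\chi_1.
\end{equation}
Here $w_c$ runs over the weights of $T_pA_s$, $b$ runs over $1,\dots,i_s$, and $z$ runs over the weights of $R$.

\smallskip
\noindent{\bf Claim:} $X_1$ has a globally generated line bundle whose curves of degree zero are exactly the curves in the special cycles of the $\tilde Y_{s,l}$, $l\leq e_s$.

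\smallskip
\noindent{\bf Proof of the claim:} Let $\NN$ be the pullback of a very ample line bundle under $X_0\to B\times\prod_s\bar Y_s$. By Lemma~\ref{lem:block}(1), the ideal sheaf $I_s$ of $\bigcup_{l\leq e_s}Y_{s,l}$ is pulled back under this map. So, after replacing $\NN$ by a multiple, every $I_s\otimes\NN$ is globally generated. This has two consequences on $X_1$.

First, the pullback of $I_s$ is $\OO(-E_s)$ times the ideal of $\bigcup_{l\leq e_s}\tilde Y_{s,l}$. So the base locus of $\NN-E_s$ lies in this union.

Second, the ideal of $\bigcup_{l\leq e_s}D_{s,l}$ is generated by $I_s$ and the section $u_1$ of the globally generated bundle $h_s=\OO(D_s)$. So $\LL_s=h_s+\NN-E_s$ is globally generated.

Put $\LL=\NN+\sum_s\LL_s$, and let $\Gamma$ be an irreducible curve with $\LL\cdot\Gamma=0$. Then $\NN\cdot\Gamma=0$, and $\LL_s\cdot\Gamma=0$ for all $s$. The curve $\Gamma$ is not contracted in $X_0$, since in that case $\LL_s\cdot\Gamma=-E_s\cdot\Gamma>0$ for some $s$. Its image in $X_0$ is thus a curve in a product of points and special cycles, so $h_s\cdot\Gamma>0$ for some $s$. For this $s$,
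\[(\NN-E_s)\cdot\Gamma=-h_s\cdot\Gamma<0.\]
So $\Gamma$ lies in some $\tilde Y_{s,l}$ with $l\leq e_s$. As $\NN\cdot\Gamma=0$, it lies in a special cycle.

Conversely, on such a special cycle $h_s$ and $E_s$ agree, while $\NN$ and all the other $h_{s'}$ and $E_{s'}$ are trivial. This proves the claim.
\smallskip

By the Flipping Lemma we may flip all these special cycles. So far we have changed only the fibers over the points $o_{s,l}\in B$ with $l\leq e_s$. Now blow up the remaining $D_{s,l}$ and the $r$ points $(o'_k,(x_s)_s)$. The result is a $T$-manifold $X$ with the stated polynomial.

It remains to check the GKM condition. It holds on $X_0$ by Lemma~\ref{lem:block}(3). It holds over the blown-up points by \eqref{eq:blowup}, since these points are good.

At a fixed point $x$ of $D_{s,l}$, the normal weights are the weights $z$ of $R$ and one weight $\eta$ of $Y_s$. Together with $0$ they are in general position. So the weights $\sigma_0$ and $\sigma-\sigma_0$ in \eqref{eq:blowup} are pairwise independent. Each of them either equals $\eta$ or has a nonzero component along the tori of the other factors. So each is independent of every weight of $T_xD_{s,l}$.

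Finally, consider a flipped cycle. The weights \eqref{eq:F} and the points $-\chi_b$ are distinct, and they lie in the product
\[\big(\{0\}\cup\{w_c\}\cup\{z\}\big)\times\{-\chi_1,\dots,-\chi_{i_s}\}.\]
Both factors are in general position, so the product is too. By \eqref{eq:flip}, the weights at a new fixed point are, up to sign, vectors from one point of this set to other points of it. So they are pairwise independent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gkm}]
We use Proposition~\ref{prop:assemble} with $2\leq i_s\leq m$ and $\dim B\geq m$. Then $n-\dim Y_s\geq m$ and $n-i_s\geq m$. Modulo $q^{m+1}$ we obtain
\begin{equation}\label{eq:g}
(1-q)P(X)\equiv\Phi(q)+rq+\sum_se_s\,\chi(A_s)\,q^{i_s},
\end{equation}
where
\[\Phi(q)=(1-q)P(B)\prod_sP(Y_s)+q\sum_st_sP(D_s).\]
Let $\Phi_i$ be the coefficient of $q^i$ in $\Phi$. It does not depend on $r$ or on the $e_s$. For $i\leq m$ we have $\Phi_i\geq0$, by hard Lefschetz in the case $r=e_s=0$.

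(a) For each $i=2,\dots,m$ take one block $Y(\PP^{d_i},i)$ with $d_i\geq m$, and with $e_s=t_s=1$. Take $B=\PP^N$ with $N=m+r$. By \eqref{eq:block},
\begin{equation}\label{eq:Phi}
\Phi(q)\equiv\prod_{i=2}^m\frac{[i]}{(1-q)^2}+\sum_{i=2}^m\frac{q\,[i-1]}{(1-q)^2}\pmod{q^{m+1}},
\end{equation}
which depends only on $m$. By \eqref{eq:g}, we have $g_1(X)=\Phi_1+r$ and $g_i(X)=\Phi_i+d_i+1$ for $2\leq i\leq m$. So $C=m+1+\max_{i\leq m}\Phi_i$ works.

(b) Fix an integer $\delta\geq2$ with $m/\delta\leq\epsilon$. Put $G=\max g_i$ and $t=\max(3,\lceil G^{1/\delta}\rceil)$, so that
\[G\leq t^\delta\qquad\text{and}\qquad t\leq3G^{1/\delta}.\]
Let $\Theta$ be a smooth projective toric surface with $t$ fixed points, so $P(\Theta)=1+(t-2)q+q^2$. For each $i=2,\dots,m$, take the blocks $Y(A,i)$ for
\[A=\PP^1,\ \PP^2,\ \Theta,\ \Theta^2,\ \dots,\ \Theta^{\delta-1},\]
all with $t_s=t$. There are $S=(m-1)(\delta+1)$ blocks.

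Take $B=\Theta^\delta\times\PP^N$ with $N\geq S+m$. Then $\chi(B)\geq St+t^\delta$, so every $r\leq t^\delta$ is allowed. As $N$ varies, $n$ takes all values above a bound that depends only on $m$ and $\delta$.

For $i\leq m$, the coefficient $\Phi_i$ is a polynomial in $t$ of degree at most $i$, whose coefficients depend only on $m$ and $\delta$. Hence
\[\Phi_i+2\leq C't^m\leq C\,G^{\epsilon}\]
for suitable constants $C'$ and $C$. Under the hypothesis of (b), each $k_i=g_i-\Phi_i$ therefore satisfies $2\leq k_i\leq t^\delta$.

Put $r=k_1$. For $i\geq2$, expand $k_i-2$ in base $t$. Its last digit plus $2$ can be written as $2a+3b$ with $0\leq a,b\leq t$. So
\[k_i=2a+3b+e^{(1)}t+\dots+e^{(\delta-1)}t^{\delta-1},\]
with all coefficients between $0$ and $t$. Use these coefficients as the numbers $e_s$ for the blocks with $i_s=i$. Then \eqref{eq:g} gives $g_i(X)=g_i$ for $1\leq i\leq m$.
\end{proof}

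\begin{example}
For $m=2$, formula \eqref{eq:Phi} gives $\Phi\equiv1+4q+7q^2$. So every pair with $g_1\geq4$ and $g_2\geq10$ comes from a projective GKM manifold.
\end{example}

\section{\bf Unbounded Betti numbers in a fixed dimension}\label{sec:unbounded}

We now drop the pairwise independence of the weights. The power $\epsilon$ in Theorem~\ref{thm:gkm}(b) left room for an upper bound of faster than polynomial growth. For isolated fixed points there is no upper bound at all.

\begin{theorem}\label{thm:unbounded}
Let $j\geq2$ and $n\geq2j^2+j-1$, or let $j=2$ and $n\geq6$. There are projective manifolds $M_0,M_1,M_2,\dots$ of dimension $n$, each with a Hamiltonian circle action with isolated fixed points, such that $\beta_2(M_k)=4$ and
\[\beta_{2i}(M_k)=\beta_{2i}(M_0)\quad\text{for }i<j,\qquad\beta_{2j}(M_k)=\beta_{2j}(M_0)+k.\]
\end{theorem}

\begin{corollary}\label{cor:pairs}
Let $n\geq6$ and $4\leq a\leq b$. There is a projective manifold of dimension $n$ that has a Hamiltonian circle action with isolated fixed points and satisfies $(\beta_2,\beta_4)=(a,b)$.

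Consequently, a pair $(a,b)$ with $a\geq4$ equals $(\beta_2,\beta_4)$ for some compact Hamiltonian circle manifold of real dimension $12$ with isolated fixed points if and only if $a\leq b$.
\end{corollary}

\begin{remark}
A projective manifold with a nontrivial $\C^*$-action is uniruled, so it is Fano if $\beta_2=1$. By \cite{KMM}, such manifolds have bounded Betti numbers in each dimension. So the number $4$ in Theorem~\ref{thm:unbounded} cannot be lowered to $1$.
\end{remark}

The construction starts from a manifold $W$ with two flops, each of which is isomorphic to $W$. We can then flop alternately, as often as we like. When $W$ is a fixed divisor of a circle action, with a suitable normal bundle, each flop leaves a new fixed component behind.

\begin{notation}
Give $\C^{2j}$ the quadratic form $\sum_{a=1}^jz_az_{-a}$. Let $S_+$ and $S_-$ be the two families of $j$-dimensional isotropic subspaces. They are isomorphic, of dimension $\binom j2$ and Picard number one.

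Let $F$ be the variety of $(j-1)$-dimensional isotropic subspaces $\Lambda$. Each $\Lambda$ lies in a unique $L_+\in S_+$ and a unique $L_-\in S_-$. This identifies $F$ with the bundle $\PP(L_\pm^*)$ over $S_\pm$.

The line bundles $\lambda_\pm=L_\pm/\Lambda$ are dual to each other. The classes $h_\pm=\frac12c_1(L_\pm^*)$ are pulled back from ample classes on $S_\pm$. They form a basis of $H^2(F;\mathbb Q)$, and
\[\lambda_+=h_--h_+=-\lambda_-.\]
On a line in a fiber of $F\to S_+$, the class $h_+$ has degree $0$ and $h_-$ has degree $1$. The same holds with the signs exchanged.
\end{notation}

\begin{setup}\label{setup:V}
Let a torus $T$ act on $\C^{2j}$, preserving the quadratic form, with finitely many fixed points on $F$. Let $V$ be a $T$-module of dimension $v>\binom{j+1}2$ whose weights are distinct, with an equivariant linear map to $\Sym^2(\C^{2j})^*$. We assume that
\begin{equation}\label{eq:onto}
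V\to\Sym^2L^*\text{ is onto for every }L\in S_+\cup S_-.
\end{equation}
Define
\begin{align*}
W&=\{(\Lambda,[Q])\in F\times\PP(V)\ \big|\ Q|_\Lambda=0\},\\
Z_\pm&=\{(L,[Q])\in S_\pm\times\PP(V)\ \big|\ Q|_L=0\}.
\end{align*}
Let $\Sigma_\pm=\PP(L^*)\subset W$ be the preimage of $Z_\pm$, and let $h$ be the hyperplane class of $\PP(V)$.
\end{setup}

By \eqref{eq:onto}, $W$ and $Z_\pm$ are projective bundles over $F$ and $S_\pm$ respectively. They have finitely many fixed points, and $P(Z_+)=P(Z_-)$. The manifold $W$ has dimension $v+j-2$, and $h_+,h_-,h$ form a basis of $H^2(W;\mathbb Q)$.

\begin{example}\label{ex:general}
Let $T$ be the diagonal maximal torus. Let $V$ be spanned by the $2j^2$ monomials $z_az_b$ with $a\neq-b$, whose weights are distinct. The set of $L$ at which \eqref{eq:onto} fails is closed and $T$-invariant. If it were nonempty, it would contain a fixed point, that is, a coordinate subspace. For coordinate subspaces \eqref{eq:onto} is clear. So Setup~\ref{setup:V} holds with $v=2j^2$.
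\end{example}

\begin{example}\label{ex:two}
For $j=2$ we have $F=\PP^1\times\PP^1$, with coordinates $x$ and $y$. The planes $L$ correspond to the rulings, and forms of bidegree $(2,2)$ lift equivariantly to quadratic forms on $\C^4$. Let $T=\C^*$ scale $x$ and $y$ equally, and let
\[V=\langle1,\ x+y,\ x^2+y^2,\ x^2y+xy^2,\ x^2y^2\rangle.\]
On a ruling $x=c$, the first three forms span the quadratics in $y$. On $x=\infty$, the last three do. By symmetry, Setup~\ref{setup:V} holds with $v=5$.
\end{example}

In either example we can raise $v$ by one, as many times as we wish. To do so, add to $V$ a line that maps to the zero form, and add to $T$ a factor $\C^*$ that acts only on this line.

The next two lemmas are stated for the sign $+$. They hold equally with the signs exchanged.

\begin{lemma}\label{lem:flop}
In Setup~\ref{setup:V} the following hold.
\begin{enumerate}
\item The curves contracted by $W\to S_+\times\PP(V)$ are exactly the curves in the fibers of $\Sigma_+\to Z_+$.
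\item The normal bundle of $\Sigma_+$ is $\OO(-1)\otimes L^*\otimes h$, where $\OO(-1)=\lambda_+^{-1}$.
\item The flip of $W$ along $\Sigma_+$ is isomorphic to $W$, equivariantly and over $\PP(V)$. Under this isomorphism the proper transform of $\lambda_+$ is $\lambda_-+h$.
\end{enumerate}
\end{lemma}

\begin{proof}
A nonzero quadratic form on $L=L_+$ vanishes on at most two hyperplanes. This proves (1).

On $W$ we can write $Q|_L=\ell\cdot\ell'$, where $\ell:L\to\lambda_+$ is the quotient map and $\ell'$ is a section of $L^*\otimes\lambda_+^{-1}\otimes h$. The zero locus of $\ell'$ is $\Sigma_+$. For fixed $\Lambda$, the linear map $Q\mapsto\ell'$ is onto by \eqref{eq:onto}. So $\ell'$ is transverse to the zero section, which proves (2).

It follows that the blow-up of $W$ along $\Sigma_+$ is
\[\tilde W=\{(L,\Lambda,\Lambda',[Q])\ \big|\ \Lambda,\Lambda'\subset L\text{ hyperplanes},\ Q|_L\in\C\,\ell_\Lambda\ell_{\Lambda'}\},\]
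where $L\in S_+$ and $\ell_\Lambda$ is an equation of $\Lambda$. This description is symmetric in $\Lambda$ and $\Lambda'$. So the projection to $(\Lambda',[Q])\in W$ is a blow-down along the other ruling of the exceptional divisor, and the flip is isomorphic to $W$.

Away from the exceptional divisor, $Q$ identifies $(L/\Lambda)\otimes(L/\Lambda')$ with $h$. So $\lambda_+$ becomes $h-\lambda_+=\lambda_-+h$.
\end{proof}

Let $M_0=\PP(\OO\oplus\lambda_+^{-1})\to W$. Let $T\times\C^*$ act on it, with $\C^*$ scaling the second summand. The section $D_0=\PP(\OO)$ has normal bundle $\lambda_+^{-1}$. We make the following definition in order to argue by induction.

\begin{definition}
Let $M$ be a $(T\times\C^*)$-manifold with finitely many fixed points and with an equivariant morphism to $\PP(V)$. Let $D\subset M$ be a smooth invariant divisor that is pointwise fixed by $\C^*$, with normal weight $1$. The pair $(M,D)$ is {\it of type $\pm$} if
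\begin{itemize}
\item $D$ is identified with $W$, $T$-equivariantly and over $\PP(V)$, and its normal bundle is $-\lambda_\pm+ch$ for some integer $c$;
\item $(M,D)$ and $(M_0,D_0)$ become isomorphic after removing closed subsets of $M$ and $M_0$ that have codimension at least two and meet $D$ and $D_0$ in subsets of codimension at least two in these divisors.
\end{itemize}
\end{definition}

Thus $(M_0,D_0)$ is of type $+$.

\begin{lemma}\label{lem:step}
Let $(M,D)$ be of type $+$. Then $M$ can be flipped along $\Sigma_+\subset D$. The resulting pair $(M',D')$ is of type $-$, and
\[P(M')=P(M)+q^jP(Z_+).\]
\end{lemma}

\begin{proof}
The normal bundle of $D$ restricts to $\OO(-1)\otimes h^{c}$ on $\Sigma_+$. By Lemma~\ref{lem:flop}(2), the normal bundle of $\Sigma_+$ in $M$ is therefore $\OO(-1)\otimes\FF$ with $\FF$ of rank $j+1$. The bundle $\FF$ is the sum of $\FF_0=L^*\otimes h$, of $\C^*$-weight $0$, and a line bundle $\FF_1$ of $\C^*$-weight $1$.

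We now find the line bundle required by the Flipping Lemma. Let $H$ be ample on $M$, and write
\[H|_D=ah_++bh_-+c'h.\]
The numbers $a$ and $b$ are the degrees of $H$ on lines in the fibers of $\Sigma_-$ and $\Sigma_+$, so they are positive integers. Put $\LL=H+bD$. Then
\[\LL|_D=(a+b)h_++(c'+bc)h.\]
After adding a large multiple of $h$ to $H$, we may assume that $c'+bc>0$. Since $W$ is rational, a multiple of $\LL|_D$ is then the pullback of a very ample line bundle from $S_+\times\PP(V)$.

Curves not contained in $D$ have positive $\LL$-degree. So, by Lemma~\ref{lem:flop}(1), the curves of degree zero are exactly those in the fibers of $\Sigma_+$.

Next we show that $\LL$ is semiample. Let $\LL_0$ be its proper transform on $M_0$. A general fiber of $M_0\to W$ avoids the removed subset, so it is also a complete curve in $M$, not contained in $D$. Hence $\LL_0$ has positive degree on the fibers. Since $M_0$ is the projectivization of a split bundle, the restriction map
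\[H^0(M_0,k\LL_0)\to H^0(D_0,k\LL_0|_{D_0})\]
is onto for all $k>0$.

Removing subsets of codimension two does not change spaces of sections. So $H^0(M,k\LL)\to H^0(D,k\LL|_D)$ is onto as well. For large and divisible $k$, the bundle $k\LL$ thus has no base points on $D$. It has none outside $D$, because $kH$ is very ample.

The Flipping Lemma now gives $M'$, with
\[P(M')-P(M)=([j+1]-[j])P(Z_+)=q^jP(Z_+).\]
The morphism to $\PP(V)$ is constant on the flipped fibers, so it passes to $M'$.

The proper transform of $D$ in the common blow-up is $\tilde W$. It meets the exceptional divisor transversally in $\Sigma_+\times_{Z_+}\PP(\FF_0)$, which is a union of fibers of the blow-down to $M'$. So its image $D'$ is a smooth divisor, meeting $\PP(\FF)$ transversally in $\PP(\FF_0)$, and $D'$ is the flip of $W$ along $\Sigma_+$. By Lemma~\ref{lem:flop}(3), $D'$ is isomorphic to $W$ and has normal bundle
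\[-(\lambda_-+h)+ch=-\lambda_-+(c-1)h.\]
The loci that were changed have codimension at least $j\geq2$ in each of $M$, $M'$, $D$ and $D'$.

Finally, the $\C^*$-fixed locus in $\PP(\FF)$ consists of $\PP(\FF_0)\subset D'$ and $\PP(\FF_1)\cong Z_+$. Both $D'$ and $Z_+$ have finitely many $T$-fixed points. So $T\times\C^*$ has finitely many fixed points on $M'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
Choose $V$ with $v=n-j+1$, by enlarging Example~\ref{ex:general} or Example~\ref{ex:two}. Then $M_0$ has dimension $n$, and $\beta_2(M_0)=4$. Apply Lemma~\ref{lem:step} $k$ times, with alternating signs. We obtain a manifold $M_k$ with
\[P(M_k)=P(M_0)+k\,q^jP(Z_+).\]
Since $Z_+$ is connected, $P(Z_+)$ has constant term $1$, so $M_k$ has the stated Betti numbers. A generic circle in $T\times\C^*$ has isolated fixed points.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pairs}]
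Blowing up a point raises both $\beta_2$ and $\beta_4$ by one. Suppose that a circle action with isolated fixed points has a fixed point with distinct weights $w_1>w_2>\dots>w_n$ and $w_1>0$. By \eqref{eq:blowup}, the blow-up at this point has isolated fixed points. One of them has the weights $w_1,w_2-w_1,\dots,w_n-w_1$, which are again distinct, with the largest one positive. So we can blow up as often as we like. It is therefore enough to find an example with such a point, with $\beta_2\leq4$ and with $\beta_4-\beta_2=b-a$.

If $b-a\leq3$, blow up $b-a$ disjoint coordinate lines in $\PP^n$. The result is toric, with $\beta_2=1+(b-a)$ and $\beta_4=1+2(b-a)$. The minimum of a generic circle action is a suitable point.

If $b-a\geq4$, use the manifolds $M_k$ built from Example~\ref{ex:two}, enlarged so that $v=n-1$. We have $P(M_0)=(1+q)^3[n-2]$, so $\beta_2(M_k)=4$ and $\beta_4(M_k)=7+k$. Take $k=b-a-3\geq1$.

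The component $\PP(\FF_1)\cong Z_+$ created by the first flip is disjoint from $D'$, so the later flips do not affect it. We may assume that $S_+$ parametrizes the rulings $x=c$. Over $x=0$, the manifold $Z_+$ has two fixed points given by the forms $x^2y+xy^2$ and $x^2y^2$. The line joining them has opposite nonzero weights at its two ends. So at one of the two points this weight differs from the weight along $S_+$. Each remaining tangent weight of $Z_+$ there involves its own added factor of $T$. Hence the weights of $Z_+$ at this point are distinct.

By \eqref{eq:flip}, the normal weights form two pairs, of $\C^*$-weight $1$ and $-1$. Each pair is a translate of the two weights of $L^*$, which are distinct. So all the weights at this point are distinct. For a generic circle close to the factor $\C^*$, they remain distinct and some are positive. This proves the first assertion.

The second assertion follows from the first and from Cho's theorem \cite{Cho19}, which says that $\beta_2\leq\beta_4$ for every compact Hamiltonian circle manifold of real dimension $12$ with isolated fixed points.
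\end{proof}

The manifolds of Theorem~\ref{thm:unbounded} are not claimed to be GKM, and the smallest of them have real dimension $12$. This leaves the following open.

\begin{question}
Is the number of fixed points of a Hamiltonian GKM manifold bounded in terms of its dimension and $\beta_2$? For circle actions with isolated fixed points in real dimensions $8$ and $10$, is $\beta_4$ bounded in terms of $\beta_2$?
\end{question}

\end{document}
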